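\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}\newcommand{\A}{\mathbb A}\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathcal P}\newcommand{\LL}{\mathcal L}\newcommand{\MM}{\mathbf M}
\newcommand{\e}{\mathbf e}\newcommand{\m}{\mathbf m}\newcommand{\n}{\mathbf n}
\newcommand{\DD}{\langle\Delta,\Delta\rangle}
\newcommand{\SO}{\operatorname{SO}}\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Spin}{\operatorname{Spin}}\newcommand{\pr}{\operatorname{pr}}
\newcommand{\sn}{\operatorname{sn}}\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title{Critical values of the symmetric fourth $L$-function of $\Delta$}
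\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove Zagier's conjecture of 1977 on the exact critical values of the symmetric fourth $L$-function of Ramanujan's $\Delta$. To do so, we lift $\Delta$ to a cusp form on $O(2,5)$ and compute the period of the lift in two ways.
\end{abstract}
\maketitle

\section{Introduction}
The subject of this paper is a conjecture of Zagier on Ramanujan's cusp form $\Delta$. Write its Euler factor at $p$ as $(1-a_pp^{-s})^{-1}(1-\bar a_pp^{-s})^{-1}$, and put
\[L(s,\Sym^4\Delta)=\prod_p\prod_{i=0}^4(1-a_p^i\bar a_p^{4-i}p^{-s})^{-1},\qquad
\DD=\int_{\SL_2(\Z)\backslash\HH}|\Delta|^2y^{10}dx\,dy.\]
On numerical grounds, Zagier \cite{Za} predicted the values at the five critical points to the right of the centre. His prediction can be written as follows.

\begin{conj}[Zagier]\label{conj}
We have
\[\frac{\Gamma(s)\Gamma(s-11)}{9!\,(2\pi)^{3s-33}}\,L(s,\Sym^4\Delta)=2^{33}c(s)\DD^3,\]
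where
\[\begin{array}{c|ccccc}
s&24&26&28&30&32\\\hline
c(s)&2^5\cdot3^2&2^5\cdot3\cdot5&2^2\cdot23\cdot691/7^2&2^3\cdot653&2\cdot3\cdot34981/7.
\end{array}\]
\end{conj}

The analogous values for the second and third symmetric powers were established by Zagier \cite{Za} and Mizumoto \cite{Mi}. Ibukiyama and Katsurada \cite{IK} proved Conjecture \ref{conj} up to one constant common to the five values, which they expressed by the Petersson norm of a Siegel modular form. The work of Morimoto \cite{Mor} and Chen \cite{Ch} on Deligne's conjecture shows that this constant is rational. Their arguments compare rational structures and do not bound the height of the constant, so a numerical computation cannot identify it. To our knowledge, none of the five identities has been proved.

We prove the conjecture (cf. Theorem \ref{main}). First we construct a vector valued cusp form $G$ on $O(2,5)$ whose standard $L$-function is a product of two shifts of the symmetric square $L$-function of $\Delta$. By averaging its Fourier coefficients, as in \cite{KS} and \cite{KK}, we find that its period is
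\[\PP(G)=\frac{3^4\cdot11\cdot25!}{2^{71}\pi^{43}}\cdot\frac{L(24,\Sym^4\Delta)}{\DD}\]
(cf. Theorem \ref{period1}). The form $G$ comes from brackets of theta series of weight $3/2$. These series are an analogue, for a non-split group, of the minimal representation of the double cover of $\SO(7)$ used in \cite{BFG}. Tensor products of such representations of real groups are studied in \cite{FF} and \cite{DS}.

Next we use a Borcherds product to express $\PP(G)$ by the periods of three Hermitian cusp forms of degree two. We compute these by comparing the doubling formula for their standard $L$-values with a factorization of their $L$-functions, a comparison which is made for Ikeda--Miyawaki lifts in \cite{IKK}. The outcome is
\[\PP(G)=2^6\cdot3^6\cdot5\,\pi^{-4}\DD^2\]
(cf. Theorem \ref{period2}). The two formulas give the value at $s=24$, and \cite{IK} gives the other four. The endoscopic classification \cite{Mok} is used once, in Proposition \ref{eigen}, for cuspidal parameters of $U(2,2)$.

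Section 2 collects facts on orthogonal modular forms. In Section 3 we construct the theta series, and in Section 4 we obtain $G$ and the first formula. In Section 5 we restrict $G$ to the Hermitian half-space, and in Section 6 we identify the components of the restriction. The remaining $L$-values are computed in Section 7, where the proof is completed.

{\bf Notation.} Put $\e(z)=e^{2\pi iz}$, $\beta_p=a_p/\bar a_p$ and $\LL=L(24,\Sym^4\Delta)$. Let $\Pi$ be the cuspidal representation of $\GL_3(\A)$ with Satake parameters $\{\beta_p,1,\beta_p^{-1}\}$, and put $\Pi[2]=\Pi|\cdot|^{1/2}\oplus\Pi|\cdot|^{-1/2}$. From now on $L$-functions have centre $1/2$, and a subscript $p$ denotes an Euler factor. We write $v$ for the $p$-adic valuation and $\sn$ for the spinor norm. Note that $\beta_2+\beta_2^{-1}=-55/32$.

\section{Modular forms on orthogonal groups}
Let $R_3=\{r\in\Z^3\mid\sum r_i\text{ even}\}$, $R_2=\{r\in\Z^3\mid\sum r_i=0\}$, $R_1=\Z(1,-1,0)$ and $R_0=0$. Equip $K^{(n)}=\Z\oplus R_n\oplus\Z$ with $Q(a,r,b)=ab-|r|^2/2$ and $(x,y)=Q(x+y)-Q(x)-Q(y)$. Let $L^{(n)}$ be its sum with a hyperbolic plane, and $\Gamma_n$ the discriminant kernel in $\SO^+(L^{(n)})$. This group acts on the tube domain $\HH_n$ of points $Z=(\omega,z,\tau)$ with $Y=\operatorname{Im}Z$ in the positive cone. Put $K=K^{(3)}$, $L=L^{(3)}$, $V=L\otimes\Q$ and $K_p=K\otimes\Z_p$, and let $K^*$ be the dual of $K$. For positive $x\in K\otimes\Q$, let $H_x=\SO(x^\perp)$, and let $\chi_x$ be the character of $\Q(\sqrt{2Q(x)})$.

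A modular form of weight $(k,j)$ is a holomorphic function $F(Z;\zeta)=\sum_xa(x)\e((x,Z))$, with values in the harmonic polynomials of degree $j$ in a tangent vector $\zeta$, such that $F(\gamma Z;\gamma_*\zeta)=J(\gamma,Z)^{k-j}F(Z;\zeta)$. We often identify a harmonic polynomial with its restriction to $Q(\zeta)=0$. The majorant of $Q$ at $Y$ gives a Fischer norm $\|\cdot\|_Y$, for which $\|\zeta^\alpha\|^2=\alpha!$ in orthonormal coordinates. The \emph{period} $\PP(F)$ is the mean value of $Q(Y)^k\|F\|_Y^2$ over the arithmetic quotient. A coefficient $a(x)$ is measured by $\|\cdot\|_x$.

For $n=1,2,3$ there is a Borcherds product $B_n$ on $\HH_n$, of weight $5,9,8$ respectively, whose divisor is the reduced $\Gamma_n$-orbit of $\HH_{n-1}$ (cf. \cite{DK}, \cite{Kl}). The forms $B_2,B_3$ have no character on $\Gamma_n$, and each is $\e(\tau+\omega)$ times a power series in $\e(\tau),\e(\omega)$ with non-zero constant term.

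\begin{lem}\label{vanish}
A cusp form of weight $(13,j)$ for $\Gamma_n$ is zero if $a(1,r,1)=0$ for all $r\ne0$.
\end{lem}
\begin{proof}
If a form of weight $(k,j)$ vanishes to order exactly $\nu$ along $\HH_0=\HH\times\HH$, its leading Taylor coefficient has components in $M_a\otimes M_b$ with $a+b=2k+2\nu$. They are cuspidal if $\nu>0$. As $S_a\otimes S_{26-a}=0$, our form also has $a(1,0,1)=0$. We show by induction on $n$ that $F=0$ in each of two cases:
(A) $k=13$, and $F$ is cuspidal without a term $\e(\tau+\omega)$;
(B) $k\le5$, and $F$ has no constant term.
For $n=1$ we get $\nu\ge5$ in (A) and $\nu\ge2$ in (B), so $F/B_1^\nu$ has negative weight. For $n\ge2$, $F$ vanishes on $\HH_{n-1}$. Then $F/B_n$ satisfies (B) in case (A), and has negative weight in case (B).
\end{proof}

In weight $(13,10)$ on $\HH_3$, the divergence $(\partial_Z,\partial_\zeta)$ coincides with the covariant divergence, and so is an invariant operator. Let $\mathcal M$ be the $\SO(V)(\A_f)$-module of holomorphic adelic forms of this weight with zero divergence. The Fourier coefficient $F_x$ of $F\in\mathcal M$ has values in the harmonic polynomials on $x^\perp$. Using the probability measure, put
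\[\mu_F(x)=Q(x)^{-21/2}\int_{H_x(\Q)\backslash H_x(\A_f)}\|F_x(h)\|^2dh.\]
Let $\MM$ denote the mean over positive $x$ modulo a congruence subgroup, ordered by $Q(x)$ and normalized so that $\MM(1_{K^*})=1$.

\begin{lem}\label{RS}
For a cusp form $F\in\mathcal M$ we have
\[\PP(F)=\frac{2^{11/2}\,25!\,\pi^2}{75\,(8\pi)^{26}}\,\MM(\mu_F).\]
\end{lem}
\begin{proof}
Let $Q(Y)=1$. The horospheres $\operatorname{Im}Z=tY$ equidistribute as $t\to0$. We apply Parseval's identity on them, average over $Y$ and the adelic components, and collect the $x$ by genera using the mass formula. Let $x$ and $Y$ be at hyperbolic distance $\varphi$, and put $u=\sinh^2\varphi$. The mean of $\|P\|_Y^2/\|P\|_x^2$ over the rotations of $x^\perp$ is $f(u)=\int_0^1(1+u\rho)^{10}d\rho$, since by Schur's lemma we may take $P=(\zeta_1+i\zeta_2)^{10}$. In orthonormal coordinates $K^*$ has covolume $2^{-7/2}$. By Karamata's theorem, $\PP(F)/\MM(\mu_F)$ is therefore
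\[2^{7/2}\int Q(x)^{21/2}f\,e^{-4\pi(x,Y)}dx=\frac{2^{7/2}\,25!\,\pi^2}{(8\pi)^{26}}\int_0^\infty\frac{uf(u)\,du}{(1+u)^{27/2}}.\]
The last integral is $4/75$.
\end{proof}

\section{Theta series of weight $3/2$}
For odd $p$, fix an isomorphism $\iota_p$ of $\Z_p^3$ onto the symmetric $2\times2$ matrices with $\det\iota_p(s)=|s|^2$. Let $\psi$ be the standard additive character and $\gamma_p(s)$ the Weil index of $\iota_p(s)$, and put $g_p(s)=\int_{\Z_p^2}\psi({}^t\xi\,\iota_p(s)\,\xi)d\xi$. Call $s$ \emph{generic} if $(s_1^2+s_2^2)s_3\ne0$.

\begin{lem}\label{recip}
There is a homomorphism $\lambda:\Q_{>0}\to\{\pm1,\pm i\}$ such that the function $\lambda(|s|^2)^{-1}\prod_{p\ne2}\gamma_p(s)$ of generic $s\in\Q^3$ extends to a locally constant function of generic $s\in\Q_2^3$.
\end{lem}
\begin{proof}
By Weil's product formula we may replace $\gamma_p$ by the Hasse invariant $h_p$. Put $N=|s|^2$, $w=s_1+is_2$, $t=s_3$ and
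\[S_p=(t,Nw\bar w)_p\prod_{\mathfrak p\mid p}(N,w)_{\mathfrak p},\]
with the quadratic Hilbert symbol of $\Q$ and the quartic one of $\Q(i)$. As $\prod_pS_p=1$, it suffices to show that $S_p/h_p=\lambda_p^{v(N)}$ for odd $p$, with a constant $\lambda_p$.

If $p$ splits, take $\iota_p(s)=\left(\begin{smallmatrix}\bar w&it\\it&w\end{smallmatrix}\right)$. The Steinberg relation $(w\bar w/N,t^2/N)_{\mathfrak p}=1$ gives $S_p=(N,\bar w)_p(-1,N)_{\mathfrak p}=h_p\cdot(-1,N)_{\mathfrak p}$.

Let $p$ be inert and $s$ primitive. If $p\nmid N$, then $S_p=h_p=1$. Otherwise $S_p$ and $h_p$ are the $v(N)$-th powers of two functions on the punctured null cone mod $p$, namely $(\frac tp)(\frac wp)_4^{\pm1}$ and the Legendre symbol of the non-zero values of $\iota_p(s)$. The scalars and the rotations of $w$ together act transitively on this cone, and both functions transform by the non-trivial quadratic characters of these two groups. So their ratio is a constant $\lambda_p$, and $\lambda_p^2=(\frac{w\bar w}p)=-1$. Finally, $s\mapsto ps$ multiplies $S_p/h_p$ by $(p,-1)_p=-1$.
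\end{proof}

For a null vector $y=(a,r,b)$ with $b\ne0$, write $\|y\|=p^{-c}$ and call $c$ the content. The evaluation of Gauss sums gives $|g_p(r/b)|=(|b|/\|y\|)^{1/2}$, and $g_p(ur/b)=(\frac up)^{v(b)-c}g_p(r/b)$ for units $u$. Put
\[c_p(y)=|b|^{-1/2}g_p(r/b)\ \text{ if $c\ge0$ is even},\qquad c_p(y)=0\ \text{ otherwise}.\]

\begin{lem}\label{weil}
{\rm(1)} For fixed $b$, the function $\phi(r)=c_p(|r|^2/2b,r,b)$ is periodic mod $b$, and is fixed by $\SL_2(\Z_p)$ in the Weil representation of $|r|^2/2b$.

{\rm(2)} $c_p(a,r,b)=\gamma_p(r/b)(\frac{-2}p)^{v(a)}c_p(b,r,a)$.
\end{lem}
\begin{proof}
(1) We may assume $e=v(b)\ge1$. Write ${}^t\xi\,\iota_p(r)\,\xi=r\cdot m(\xi)$, where $m(\xi)$ is isotropic. On its support $\Z_p^3$, the function $\phi$ is a multiple of
\[\int_{\Z_p^\times}\int_{\Z_p^\times}\int_{\Z_p^2}\psi\Big(\frac{u|r|^2/2+u'r\cdot m(\xi)}b\Big)\Big(\frac{u'}p\Big)^e d\xi\,du'\,du.\]
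Indeed, the integral over $u'$ selects even content, and that over $u$ selects $v(a)\ge-1$, where $v(a)=-1$ means odd content. The Fourier transform $\int\phi(r)\psi(r\cdot r'/b)dr$ is supported in $\Z_p^3$. Completing the square produces a constant times $(\frac up)^e$, and replaces $(u,u')$ by $(-1/u,-u'/u)$. So the transform is proportional to $\phi$. Both are thus supported on $b\mid|r|^2$, and $\phi$ is fixed by the upper and lower unipotent subgroups.

(2) This is Weil's formula $g_p(S)=\gamma_p(S)|\det S|^{-1/2}g_p(-S^{-1}/4)$ for $S=\iota_p(r/b)$.
\end{proof}

For $v(b)=1$, the function $\phi$ is a root of unity times a sign function $\sgn$ on the punctured null cone mod $p$. For null vectors $y=(a,r,b)$, $z=(a',r',b')$ with $x=y+z$ and $Q(x)\ne0$, put
\[\phi_{x,p}(y-z)=c_p(y)\overline{c_p(z)}\,\gamma_p(r/b-r'/b')^{-1}.\]

\begin{lem}\label{pair}
The function $\phi_{x,p}$ extends to a locally constant function on the sphere $\{u\in x^\perp\mid Q(u)=-Q(x)\}$, with the following properties.

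{\rm(1)} $\phi_{dkx,p}(dku)=\chi_{x,p}(\sn k)\phi_{x,p}(u)$ for $d\in\Z_p^\times$ and $k\in\SO(K_p)$.

{\rm(2)} Let $x\in K_p$, $v(Q(x))=0$ and $\|u\|=p^f$. Then $\phi_{p^ex,p}(p^eu)$ is $p^{e-f}\chi_x(p)^f$ if $e-f\ge0$ is even, and is $0$ otherwise.

{\rm(3)} Let $x\in K_p$ and $v(Q(x))=1$, so that $K_p\cap x^\perp$ is the sum of a line and a unimodular ternary lattice. Up to a root of unity, $\phi_{x,p}$ is the restriction of $1_{\Z_p}\otimes\sgn$.
\end{lem}
\begin{proof}
Put $S=\iota_p(r/b)$ and $S'=\iota_p(r'/b')$, so that $\det(S-S')=2Q(x)/bb'$. The group $\SO(K_p)$ is generated by the integral translations of $S$, the inversion, and the maps $S\mapsto uS$. Translations leave the function unchanged. So does the inversion, by Weil's formula and the isometry $S\oplus-S'\cong(S-S')\oplus(S^{-1}-S'^{-1})$. The last maps multiply it by $(\frac up)^{v(Q(x))}$. This gives (1) and the extension. By (1) we may assume that $|b|=\|y\|$ and $|b'|=\|z\|$. In (2), $y$ and $z$ have content $e-f$, and $S-S'$ is $p^f$ times a unimodular matrix. In (3), the contents of integral $y,z$ have sum at most one. The primitive pairs form one orbit under the stabilizer of $x$, and on it both functions transform by the spinor norm.
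\end{proof}

Call $(y,z)$ generic if $bb'\ne0$ and $r/b$, $r'/b'$, $r/b-r'/b'$ are generic. Let $(y,z)\mapsto\phi_{y+z,2}(y-z)$ be any locally constant, compactly supported function on the generic pairs over $\Q_2$. Put $\phi_x=\prod_p\phi_{x,p}$. Let $\mathcal Z_u(\zeta)=(x,\zeta)^{10}U_{10}((u,\zeta)/(x,\zeta))$, where $U_{10}$ is the Chebyshev polynomial of the second kind. On $Q(\zeta)=0$ this is a zonal harmonic of $x^\perp$.

\begin{prop}\label{bracket}
The series with coefficients $\lambda(Q(x))\sum_u\phi_x(u)\mathcal Z_u$ is a modular form of weight $(13,10)$ for a congruence subgroup of $\Spin(L)$ of $2$-power level.
\end{prop}
\begin{proof}
Let $O$ be a small $2$-adic neighbourhood of a null vector with $r/b$ generic, and put
\[\Theta_O(Z)=\sum_{y\in O,\ b>0}\lambda(b)\prod_{p\ne2}c_p(y)\,\e((y,Z)).\]
By Lemma \ref{weil}(1), the coefficients of the $\e(b\omega)$ are theta series. They are Jacobi forms of weight $3/2$, with the standard multiplier, for one Jacobi group of $2$-power level. By Lemmas \ref{recip} and \ref{weil}(2), the coefficient at $y$ is also a constant times $\lambda(a)\prod c_p(b,r,a)$. So the same holds with $\tau$ and $\omega$ interchanged.

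The two Jacobi groups generate a Zariski dense subgroup of $\Spin(L)$ which contains a lattice of a maximal unipotent $\Q$-subgroup. As $V$ has Witt index two, this subgroup has finite index \cite{Ve} and is a congruence subgroup \cite{PR}. Its closure contains $\Spin(L\otimes\Z_p)$ for every odd $p$.

The group maps null lines $Z+\C\zeta$ to null lines by M\"obius transformations. Hence the tenth Rankin--Cohen bracket along these lines of $\Theta_O(\omega,z,\tau)$ and $\Theta_{O'}(\omega,-z,\tau)$ has weight $(13,10)$. Its symbol is
\[\sum_i\frac{(-1)^i(y,\zeta)^i(z,\zeta)^{10-i}}{(2i+1)!\,(21-2i)!},\]
a multiple of $\mathcal Z_{y-z}$. By Lemma \ref{recip}, $\lambda(bb')\prod_{p\ne2}\gamma_p(r/b-r'/b')$ is $\lambda(Q(x))$ times a $2$-adically locally constant function. So our series is a finite linear combination of such brackets.
\end{proof}

\section{Period of the lift to $O(2,5)$}
Let $\mathcal U=\{(a,r,b)\in K^*\otimes\Z_2\mid r\notin\Z_2^3\}$. For $x\in\mathcal U$ we have $\chi_x(2)=-1$. Put $x_0=(1,(\frac12,\frac12,-\frac12),1)\in\mathcal U$. Then $Q(x_0)=5/8$, and $K\cap x_0^\perp$ is the root lattice $A_4$, which has class number one.

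Write $\beta_p=p^{-s}$. Let $I_p$ be the unitary representation of $\SO(V)(\Q_p)$ induced from the character $|\det|^s$ of the Levi subgroup $\GL_2\times\SO(3)$. Consider the spectral measure of $f\in I_p$ for the group of translations $K\otimes\Q_p$. Let $\alpha_p(x;f)$ be its density, where $K^*\otimes\Z_p$ has volume one. For the unit vector fixed by $\SO(L\otimes\Z_p)$ we write $\alpha_p(x)$.

\begin{lem}\label{local}
Let $Q(x)\ne0$, and let $x\in\mathcal U$ if $p=2$. The twisted Jacquet module $(I_p)_x$ is the principal series of $H_x$ induced from $|\cdot|^s$, and $\alpha_p(x;f)$ is the squared norm of the image of $f$ in it. If $p$ is odd, $x\in K_p$ and $v(Q(x))\le1$, then
\begin{equation}\label{alpha}
\alpha_p(x)=\frac{\zeta_p(4)\zeta_p(6)}{\zeta_p(2)\,\LL_p}\cdot\frac{L_p(1,\Pi\otimes\chi_x)}{L_p(2,\chi_x)}.
\end{equation}
For odd $p$ and all $x\in K_p$ we have $\alpha_p(x)\ll(1+v(Q(x)))^4\|x\|^{-1}$. For $x\in\mathcal U$, $\alpha_2(x)$ is $112/135$ times the right side of \eqref{alpha}.
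\end{lem}
\begin{proof}
Only the open cell contributes to $(I_p)_x$. It consists of the isotropic planes spanned by $v_1=(-Q(n),n,1)$ and $v_2=(-(n,\ell),\ell,0)$, with $\ell\in K_p$ primitive and null. Let $J_x(\ell)$, for $\ell\perp x$, be the Fourier transform of $f$ in $n$ mod $\ell$. This gives the first assertion, and Plancherel's formula gives $\alpha_p(x;f)=\int|J_x(\ell)|^2\delta((x,\ell))d\ell$, where $d\ell$ is the invariant probability measure on null lines.

Write $n=(t,n_0)$ with $t=(n,\ell)$ and $n_0\in\Q_p^3$. The spherical vector is
\[f=\|v_1\wedge v_2\|^{-2-s}=\max(1,\|n_0\|,|Q(n_0)|,|t|\|n_0\|,|t|^2)^{-2-s}.\]
Let $b(r,\sigma)$ be the Fourier transform of $\max(1,\|n_0\|,|Q(n_0)|)^{-\sigma}$. For odd $p$ it is the Siegel series of degree two, computed in \cite{Ka}. Let $x=r+x'\ell$. Substituting $tn_0$ for $n_0$ when $|t|>1$, we get
\[J_x(\ell)=b(r,2+s)+\int_{|t|>1}\psi(x't)|t|^{-1-2s}b(tr,2+s)dt,\qquad\|f\|^2=\frac{\zeta_p(4)}{\zeta_p(5)}b(0,4).\]
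The stated bound follows, since $b(r,2+s)\ll1+v(Q(r))$ and $\int\delta((x,\ell))d\ell\ll\|x\|^{-1}$. In the other two cases $r$ is primitive and the integral over $t$ vanishes. For odd $p$ put $\chi=\chi_x(p)$. Then $\|f\|^2=\zeta_p(2)/\zeta_p(6)$, and
\[J_x=\frac{(1-\beta_pp^{-2})(1-\beta_p^2p^{-2})}{1-\chi\beta_pp^{-1}},\qquad
\int\delta((x,\ell))d\ell=\frac{1-\chi p^{-2}}{(1-\chi p^{-1})(1+p^{-2})},\]
the latter by counting points mod $p$. For $p=2$ the ternary space is anisotropic, and the lattices $|Q(n_0)|\le2^i$ have volumes $1,2,8,16,\dots$. Hence $J_x=1-\beta_2/4$ and $\|f\|^2=9/8$, while $\int\delta((x,\ell))d\ell=1$. The ratio to \eqref{alpha} is $\frac74|1-\beta_2/2|^{-2}=112/135$.
\end{proof}

We shall use the Rallis inner product formula (cf. \cite{GQT}) for the lift of $\Delta$ from $\SL_2$ to a definite quaternary space with character $\chi\ne1$:
\begin{equation}\label{rallis}
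\|\theta(f,\Phi)\|^2=\int_{\SL_2(\A)}\langle g\Phi,\Phi\rangle\overline{\langle gf,f\rangle}\,dg.
\end{equation}
Give $\SL_2(\Z_p)$ volume one, so that $\Delta$ has squared norm $\DD/2$. The unramified local factor is $L_p(1,\Pi\otimes\chi)/(L_p(2,\chi)\zeta_p(2))$. The factor at infinity is $\frac{4\pi}{11}\|\Phi_\infty\|^2$. For $\Phi_p=1_{\Z_p}\otimes\sgn$ it is $\|\Phi_p\|^2$, because $\sgn$ is supported on primitive vectors, so that $\langle g\Phi_p,\Phi_p\rangle$ is supported on $\SL_2(\Z_p)$.

\begin{lem}\label{five}
$L(1,\Pi\otimes\chi_5)/L(2,\chi_5)=2^{26}3^2\pi^{11}\DD/(11\cdot5^{19/2})$.
\end{lem}
\begin{proof}
Let $u$ run over the vectors of $A_4\subset\Z^5$ whose coordinates are a permutation of the residues mod $5$, weighted by its sign. For $P=\prod_{i<j}(u_i-u_j)$, Dyson's formula \cite{Dy} reads $\sum\pm P(u)q^{|u|^2/10}=34560\Delta$, and $\|P\|^2=34560$. Harmonic polynomials orthogonal to $P$ give zero. We sum \eqref{rallis} over an orthonormal basis of the $121$-dimensional space of harmonics, and get
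\[\frac{34560}2\DD=\frac{4\pi}{11}\cdot121\cdot\frac{25}4\Big(\frac5{4\pi}\Big)^{10}\cdot\frac{120}{625\sqrt5}\cdot\frac{25\,L(1,\Pi\otimes\chi_5)}{24\,\zeta(2)L(2,\chi_5)}.\]
The third factor is the Gaussian integral, and the fourth is the density of the vectors $u$.
\end{proof}

In Proposition \ref{bracket}, take the $2$-adic function invariant under $\Z_2^\times$ and supported on $y+z\in\mathcal U$. Extend the resulting form by zero on the other adelic components to $F\in\mathcal M$. It is unramified at all odd primes. The Hecke operators act semisimply, since the complement of the cusp forms embeds by constant terms in forms induced from holomorphic forms on $\GL_2\times\SO(3)$. Let $F^\Pi$ be the sum of the eigencomponents of $F$ with parameter $\Pi[2]$ at almost all $p$. It is cuspidal, by this embedding and the Jacquet--Shalika classification.

\begin{prop}\label{euler}
For $x\in\mathcal U$ we have $\mu_{F^\Pi}(x)=c\prod_p\alpha_p'(x)$, with a constant $c>0$. Here $\alpha'_p(x)$ depends only on $|Q(x)|_p$ and the isometry class of $(x^\perp,\phi_{x,p})$, where $x^\perp$ carries the form $-Q/Q(x)$. For odd $p$, $x\in K_p$ and $v(Q(x))\le1$, it equals $L_p(1,\Pi\otimes\chi_x)/(L_p(2,\chi_x)\zeta_p(2))$. We can arrange that $\alpha_2'(x_0)\ne0$.
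\end{prop}
\begin{proof}
Put $E_x(h)=\sum_u\phi_x(h^{-1}u)\mathcal Z_u$. By Lemma \ref{pair}(1) and strong approximation for $\Spin(K)$,
\[F_x(h)=\tfrac14\lambda(Q(x))E_x(h)\sum_{\epsilon\bmod8}(\epsilon\chi_x)(\sn h)\qquad(h\in H_x(\A_f)).\]
Now $E_x$ is the first Fourier coefficient of a theta kernel for $\SL_2\times H_x$, which is cuspidal of weight $12$. A representation $\pi'$ of $\SL_2$ and a character $\epsilon$ contribute to $F_x$ a form with parameter $(\operatorname{Ad}\pi'\oplus\chi_x)\otimes\epsilon$. Let $\pr$ be the projection onto the parameter $\Pi\oplus\chi_x$. Only $\epsilon=1$ and the representation generated by $\Delta$ contribute to $\pr F_x$, by multiplicity one for $\SL_2$ \cite{Ra} and uniqueness of the generic member of a packet.

So \eqref{rallis} gives the stated product for $\pr F_x$, if we multiply each local factor by $|Q(x)|_p^{1/2}$. In the case of Lemma \ref{pair}(3), we use $\|\Phi_p\|^2=p^{1/2}(1-p^{-2})$ for the self-dual measure. The local theta lift at $2$ is non-zero. So $\alpha'_2(x_0)$ is a non-zero invariant semidefinite form in $\phi_{x_0,2}$, and is non-zero on some function with generic support.

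It remains to show that $F^\Pi_x=\pr F_x$. Let $t(d)$ be the dilation by $d$ at the primes dividing $d$, and consider only odd $p$ with $x\in K_p$ and $v(Q(x))=0$. If $F'$ has Satake parameter $M$ at $p$, the identity of Andrianov and Sugano \cite{Su} says that $\pr F'_x(t(p^e)h)=c_e\pr F'_x(h)$, where
\begin{equation}\label{sugano}
\sum_ec_ep^{e(5/2-s)}=L_p(s,M)/L_p(s+\tfrac12,\Pi\oplus\chi_x).
\end{equation}
On the other hand, replacing the condition $\|u\|\le1$ by $\|u\|\le p^f$ multiplies $\pr F_x$ by $\chi_x(p)^fp^{-10f}$ times the $p^{2f}$-th coefficient of $\Delta$. By Lemma \ref{pair}(2), it follows that $\pr F_x(t(d)h)=c(d)\pr F_x(h)$ for $d$ $2$-adically close to $1$, where $c(d)$ is multiplicative with Euler factors
\[L_p(s-\tfrac12,\Pi)/L_p(s+\tfrac12,\chi_x).\]
This is \eqref{sugano} for $M=\Pi[2]$. We detect the condition on $d$ by Dirichlet characters $\xi$, and use the linear independence of Euler products. Suppose that the twist of \eqref{sugano} by $\xi$ equals the last display for almost all $p$. The self-duality of $M$ then gives $\Pi\xi\oplus\chi_x\xi^{-1}=\Pi\oplus\chi_x$, so that $\xi=1$ and $M=\Pi[2]$. Hence $\pr F_x=\pr F^\Pi_x$. Finally, $\pr F_x^\Pi=F_x^\Pi$ by Lemma \ref{local} at almost all $p$.
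\end{proof}

\begin{prop}\label{rep}
Let $\sigma$ be an irreducible constituent of the representation generated by $F^\Pi$. Then $\sigma_p$ is the spherical constituent of $I_p$ for all odd $p$, and $\sigma_2=I_2$.
\end{prop}
\begin{proof}
Compare the functional equation of the doubling $L$-function of $\sigma$ \cite{LR} with that of $\Pi[2]$. Zeros and poles coming from different primes lie on incommensurable vertical progressions. So $\gamma(s,\sigma_p)/\gamma(s,\Pi_p[2])$ is a monomial for each $p$. This settles the case of odd $p$.

The doubling integrals of a supercuspidal representation are entire. So its $\gamma$-factor has zeros and poles only where the normalized intertwining operator does, and there $p^{-s}$ is real. Since $\beta_2$ is not real, multiplicativity shows that $\sigma_2$ has cuspidal support $|\cdot|^{s+1/2}\otimes|\cdot|^{s-1/2}\otimes\rho$, where $2^{-s}=\beta_2$. The remaining $\gamma$-factor shows that the representation $\rho$ of the compact group $\SO(3)$ is trivial. By Bruhat's irreducibility criterion, $\sigma_2$ is either $I_2$ or induced from $|\det|^s\mathrm{St}$.

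Suppose the latter. Then the open cell shows that $(\sigma_2)_{x_0}$ contains $C_c^\infty(H_{x_0}/\SO(3))$. Let $x$ be in the $2$-adic Levi orbit of $x_0$. The Fourier coefficients of $\sigma$ at $x$ have parameter $\Pi\oplus\chi_x$ at almost all primes. By the functional equation again, those unramified at $2$ have this parameter at $2$. The spherical Hecke algebra does not act by scalars on $C_c^\infty(H_{x_0}/\SO(3))$. So a non-zero submodule of $(\sigma_2)_{x_0}$ is killed by all these coefficients. Its compact induction to the parabolic subgroup lies in $\sigma_2$. This gives a non-zero form all of whose Fourier coefficients vanish, a contradiction.
\end{proof}

\begin{thm}\label{period1}
There is a cusp form $G\in\mathcal M$ for $\SO^+(L)$ whose coefficient $a(x_0)$ is a multiple, of norm one, of the product of the positive roots of $A_4$. We have
\[\PP(G)=\frac{3^4\cdot11\cdot25!}{2^{71}\pi^{43}}\cdot\frac{\LL}{\DD}.\]
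\end{thm}
\begin{proof}
By Proposition \ref{rep}, each $\sigma$ contains a non-zero form $G$ for $\SO^+(L)$. Since $13-10$ is odd, such a form is anti-invariant under the reflections of $K$. So $a(x)$ is divisible by the product of the positive roots in $x^\perp$. For $x=(1,r,1)$ with $|r|^2=1$ these roots form $D_4$, which has $12$ positive roots, so $a(x)=0$. For $|r|^2=3/4$, the vector $x$ is equivalent to $x_0$. By Lemma \ref{vanish}, $G$ is determined by $a(x_0)$, which has the stated shape. In particular $\sigma$ is unique, and $F^\Pi$ differs from $G$ only in its component at $2$.

Fix an odd prime $p$, and put $R=\prod_{l\ne p}\alpha_l'$. Let $O$ be a small open set of non-null vectors in $K\otimes\Q_p$. Lemma \ref{RS}, applied to the spectral projection of $F^\Pi$ to $O$, gives
\[\alpha'_p(O)\,\MM(R\,1_O)=c'\alpha_p(O)\operatorname{vol}(O),\]
with $c'>0$ independent of $O$. The function $R$ is invariant under multiplication by $p$ and under a congruence subgroup of $\Spin(K\otimes\Z[1/p])$. Hence so is $\MM(R\,1_O)/\operatorname{vol}(O)$. These operations move $O$ into the set where \eqref{alpha} holds, and there $\alpha_p'/\alpha_p$ is constant. So $\alpha'_p$ is a constant multiple of $\alpha_p$ everywhere.

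The module $(I_2)_x$ is irreducible for $x\in\mathcal U$, as $\beta_2^2\ne1$. So changing the vector at $2$ multiplies $\mu(x)$ by the ratio of the densities $\alpha_2(x;\cdot)$. Thus, on a small $2$-adic neighbourhood $O$ of $x_0$,
\[\mu_G(x)=m\prod_p\alpha_p(x)\]
with a constant $m$.

We claim that $\MM(1_O\prod_p\alpha_p)=\int_O\alpha_2$. For the product over $p\le P$ this holds by equidistribution, since $\int\alpha_p=1$. By Lemma \ref{local}, the remaining product is $1+O(1/P)$ times the tail of the Euler product $L(1,\Pi\otimes\chi_x)$, times a factor from the primes $p>P$ with $p^2\mid Q(x)$. By the bound in that lemma and the mass formula, the last factor tends to $1$ in mean square as $P\to\infty$. So does the tail: approximate it by a smoothed Dirichlet polynomial, and apply the P\'olya--Vinogradov inequality to its short part and the quadratic large sieve \cite{HB} to the rest. This proves the claim.

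Lemma \ref{RS} gives $\MM(1_O\mu_G)=\MM(\mu_G)\int_O\alpha_2$, and so $m=\MM(\mu_G)$. Now $\mu_G(x_0)=(8/5)^{21/2}$, and by Lemmas \ref{local} and \ref{five},
\[\prod_p\alpha_p(x_0)=\frac{112}{135}\cdot\frac{\pi^8}{14175}\cdot\frac{L(1,\Pi\otimes\chi_5)}{L(2,\chi_5)\LL}=\frac{2^{30}\pi^{19}\DD}{3^5\cdot5^{25/2}\cdot11\,\LL}.\]
Substituting $m$ in Lemma \ref{RS} gives the formula.
\end{proof}

\section{Restriction to the Hermitian half-space}
Write $G|_{\HH_2}=\sum_{j=0}^{10}G_j$ according to the branching from $\SO(5)$ to $\SO(4)$. Then $G_j$ is a cusp form of weight $(13,j)$ for $\Gamma_2$. We measure it with the norm inherited from $G$.

\begin{prop}\label{lelong}
$42\,\PP(G)=\sum_j(10-j)(12+j)\PP(G_j)$.
\end{prop}
\begin{proof}
Consider the Hermitian form $\xi\mapsto Q(Y)^{13}\|\partial_\xi G\|_Y^2$ on unit tangent vectors, where $\partial_\xi$ acts on the variable $\zeta$. Its trace is $10\,Q(Y)^{13}\|G\|_Y^2$. As $G$ is holomorphic and has zero divergence, the dual $(4,4)$-form $\Xi$ is closed. It is also bounded. The Poincar\'e--Lelong formula for $B_3$ shows that the integral of a bounded closed $(4,4)$-form over the divisor of $B_3$ is a fixed multiple of the integral of its trace over $\Gamma_3\backslash\HH_3$. There is no boundary term, because $\log\|B_3\|$ is integrable \cite{Ku} and there are cut-off functions with uniformly bounded second derivatives.

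We apply this to $\Xi$ and to the fourth power of the K\"ahler form. It follows that, for the unit normal $\nu$, the mean of $Q(Y)^{13}\|\partial_\nu G\|_Y^2$ over $\Gamma_2\backslash\HH_2$ is $\frac{10}5\PP(G)$. On the component of type $j$, the map $\partial_\nu$ multiplies squared norms by $(10-j)(12+j)/21$.
\end{proof}

Let $T=(1,(\frac13,\frac13,-\frac23),1)$ be the projection of $x_0$ to $K^{(2)}\otimes\Q$, so that $Q(T)=2/3$. The roots in $T^\perp$ form $A_3$. Let $\mathcal Y$ be the product of the six positive ones. Under $\SO(T^\perp)$, the coefficient at $T$ of a form of weight $(13,j)$ has components of types $i\le j$. For $i\le9$, the anti-invariants of $W(A_3)$ are spanned by $\mathcal Y$ and one vector of type $9$.

\begin{prop}\label{coeff}
We have $G_j=0$ for $j\le5$ and $j=8$. The $\mathcal Y$-component of the coefficient of $G_j$ at $T$ has squared norm
\[N_6=1064/1215,\qquad N_7=224/1215,\qquad N_9=1/486.\]
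For $j=6,7,9$, every cusp form of weight $(13,j)$ for $\Gamma_2$ with anti-invariant coefficient at $T$ is a multiple of $G_j$.
\end{prop}
\begin{proof}
The positive vectors of $K^*$ over $T$ are $x_0$ and $(1,(0,0,-1),1)$. So the coefficient of $G|_{\HH_2}$ at $T$ is $a(x_0)$. Let $C_m^\kappa$ be the monic Gegenbauer polynomial, with $C_m^\kappa(1)=(2\kappa)_m/(2^m(\kappa)_m)$. If $P$ is harmonic of degree $l$ in $n$ variables and $t$ is a new variable, the harmonic projection of $t^mP$ has squared norm $m!\,C_m^{l+(n-1)/2}(1)\|P\|^2$.

Use coordinates with $Q=t^2-|w|^2-\nu^2$, where $t$ is along $T$ and $w\in T^\perp$. As $Q(x_0)/Q(T)=15/16$, the coordinates adapted to $x_0$ are $t'=(4t+\nu)/\sqrt{15}$ and $\nu'=(t+4\nu)/\sqrt{15}$. The product of the positive roots of $A_4$ is $\mathcal Y\prod_{i=1}^4(w_i+\sqrt5\nu'/2)$ with $\sum w_i=0$, and $\|\mathcal Y\|^2=288$. Its part of type $6$ carries the fraction $375/544$ of the squared norm. On the null cone, this part is a multiple of
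\[\mathcal Y\,t'^4C_4^7(\nu'/t')=\frac{\mathcal Y\nu^4}{2025}\big(-15C_4^7-204C_3^7+1904C_1^7+2261C_0^7\big)(t/\nu).\]
The left side has squared norm $17\|\mathcal Y\|^2$ at $x_0$. The vector $\mathcal Y\nu^4C_m^7(t/\nu)$ belongs to $j=6+m$. At $T$ it has squared norm $2304/133$, $36/7$, $5$ times $\|\mathcal Y\|^2$ for $m=0,1,3$. This gives the $N_j$. There is no term $C_2^7$, so Lemma \ref{vanish} gives the vanishing assertions. It also gives the last assertion for $j=6,7$.

For $j=9$ it suffices to exclude a form whose coefficient at $T$ is $(T,\zeta)^3\mathcal Y$. Put $\zeta=(|w|^2/2,w,1)$ with $w\in R_2\otimes\R=\C$, and write $T=(1,r,1)$. This coefficient is a combination of monomials $(w-r)^a(\bar w-\bar r)^b$ with $a,b\le9$, $a\ne b$ and $a\equiv b\bmod3$, in which $(a,b)=(9,6)$ occurs. Hence $w^7\bar w^6$ occurs. The six conjugates of $T$ contribute equally to this monomial in the first Taylor coefficient along $\HH_0$, for one of the two complex normal directions. The form vanishes on $\HH_0$, so we get a non-zero element of $S_{10}\otimes S_{18}=0$.
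\end{proof}

\section{Periods of Hermitian theta series}
Let $E=\Q(\sqrt{-3})$, so that $\Gamma_2=SU(2,2;\mathcal O_E)/\pm1$. Let $\Lambda\subset\C^4$ be the lattice $E_8$ as a Hermitian $\mathcal O_E$-module. Its unitary group $W$ has order $155520$, and $W$ modulo scalars is the rotation subgroup of the Weyl group of $E_6$. For $\m=(a,b;a',b')$, let $\rho_\m(X)=\mathbb S_{a,b}(X)\otimes\mathbb S_{a',b'}(\bar X)$, a product of Schur functors. Let $V_\m\subset\rho_\m(\C^4)$ be the harmonic part, of highest weight $(a,b,-b',-a')$. Put
\[\m_6=(9,3;6,0),\qquad\m_7=(8,1;8,1),\qquad\m_9=(9,0;9,0).\]
For $u\in V_{\m_j}^W$, the series $\theta_u=\sum_{X\in\Lambda^2}\rho_{\m_j}(X)^*u\ \e(\operatorname{tr}X^*XZ)$ has weight $(13,j)$.

There are $90\cdot72$ pairs $X$ with Gram matrix $T$. They span $90$ planes, each meeting $\Lambda$ in a lattice $D_4$. Identify one of these planes with $\C^2$, with a root on the first axis. The polynomial $\mathcal Y$ then corresponds to
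\[x^{12}+22\sqrt2\,x^9y^3+22\sqrt2\,x^3y^9-y^{12}\in\Sym^{12}\subset\rho_\m(\C^2).\]
Let $\mathfrak e$ be this vector scaled to norm one. Its four weight components have squared norms $5/54$, $22/54$, $22/54$, $5/54$.

\begin{prop}\label{zonal}
The projection of $\mathfrak e$ to $V_{\m_j}^W$ has squared norm $s_j/90$, where $s_6=3/64$, $s_7=21/640$ and $s_9=3/256$.
\end{prop}
\begin{proof}
Up to automorphisms of the lattices $D_4$, the orthogonal projections $R$ of the $90$ planes to $\C^2$ are as follows: $1$ and $0$ once each; $k/\sqrt2$ in $24$ cases, with $k$ binary octahedral and $k\mathfrak e=-\mathfrak e$; and $\operatorname{diag}(1,-1/2)$ and $\operatorname{diag}(0,\sqrt{-3}/2)$ in $32$ cases each. Put $\varphi_\m(R)=\langle\rho_\m(R)\mathfrak e,\mathfrak e\rangle$ and $s(\m)=\sum_R\varphi_\m(R)$. The Clebsch--Gordan coefficients of $\SL_2$ give
\[\begin{array}{cc|cc|cc}
\m&s(\m)&\m&s(\m)&\m&s(\m)\\\hline
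(9,3;6,0)&33/32&(8,1;8,1)&3/4&(9,0;9,0)&3/256\\
(9,2;5,0)&273/256&(7,1;7,1)&3/4&(8,0;8,0)&0\\
(9,1;4,0)&147/128&(8,0;7,1)&27/56&(7,0;7,0)&0\\
(9,0;3,0)&819/640&(7,0;6,1)&63/128&(6,0;6,0)&0
\end{array}\]
and $s(\m)$ is unchanged when the two halves of $\m$ are interchanged.

The matrix coefficient of the harmonic projection of $\mathfrak e$ is the Casimir eigenfunction $\sum c_\n\varphi_\n$ with $c_{\m_j}=1$. Put $C(\m)=a(a+3)+b(b+1)+a'(a'+3)+b'(b'+1)$. The Casimir operator sends $\varphi_\m$ to $C(\m)\varphi_\m-2\sum\partial_{R_{ik}}\partial_{\bar R_{ik}}\varphi_\m$. By Pieri's rule and the $6j$-symbols with an entry $1/2$, this gives
\[(C(\m_j)-C(\n))c_\n=-2\sum_\m\frac{rr'\,|J(J+1)-42|}{(a-b+1)(a'-b'+1)}\,c_\m,\qquad J=\frac{n+n'}2.\]
Here $\n$ arises from $\m$ by removing one box from each half. We have $(r,n)=(a+1,a-b)$ for a box of the first row, $(r,n)=(b,b-a-2)$ for a box of the second, and likewise for $(r',n')$. Omitting the terms with $s(\n)=0$, we get $s_9=s(\m_9)$ and
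\[s_6=\frac{33}{32}-\frac95\cdot\frac{273}{256}+\frac{147}{128}-\frac16\cdot\frac{819}{640},\qquad
s_7=\frac34-\frac{63}{64}\cdot\frac34-\frac{189}{160}\cdot\frac{27}{56}+\frac65\cdot\frac{63}{128}.\qedhere\]
\end{proof}

Consider the newforms
\begin{align*}
g_6&=(\eta^8E_4+6\sqrt{10}\,\eta^{16})(3\tau)\in S_8(\Gamma_0(9)),\\
g_7&=q+\xi_7q^2+(45-3\xi_7)q^3+\dots\in S_9(\Gamma_0(3),\chi_{-3}),&\xi_7^2&=-504,\\
g_9&=q+\xi_9q^2+(9\xi_9-27)q^3+\dots\in S_{11}(\Gamma_0(3),\chi_{-3}),&\xi_9^2&=-720.
\end{align*}
Let $\Sigma_j$ be the base change to $E$ of $\Delta\boxtimes g_j$ \cite{Ra}. For $j=6$ we twist it by the unitary Hecke character attached to $\eta(3\tau)^8$. The $3$-components of $g_6$ and $\eta(3\tau)^8$ are both compactly induced from the two-dimensional representation of $\operatorname{PGL}_2(\mathbb F_3)$. Hence each $\Sigma_j$ is unramified at all finite places. It is cuspidal, tempered and conjugate self-dual, with the infinitesimal character of $V_{\m_j}$. Put $L_j=L(1/2,\Sigma_j)$. Proposition \ref{values}, which is independent of this section, shows that $L_j\ne0$.

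\begin{prop}\label{eigen}
For $j=6,7,9$, the form $G_j$ is an eigenform with parameter $\Sigma_j$. It is a multiple of $\theta_u$, where $u$ is the projection of $\mathfrak e$ to $V_{\m_j}^W$.
\end{prop}
\begin{proof}
By \cite{Mok}, every member of the packet of a cuspidal parameter of $U(2,2)$ occurs with multiplicity one. So there is a cusp form of weight $(13,j)$ for $\Gamma_2$ with parameter $\Sigma_j$, unique up to scalars. By the doubling formula, the lift to $V_{\m_j}^W$ and back multiplies a cuspidal eigenform by a fixed non-zero multiple of its central standard $L$-value. Hence our form is $\theta_u$ for an eigenvector $u$. By Propositions \ref{coeff} and \ref{zonal}, it suffices to show that $\mathfrak e$ is orthogonal to the complement of $u$. Indeed, $\theta_u$ is invariant or anti-invariant under the root reflections by uniqueness, and it then has a non-zero $\mathcal Y$-component.

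As a representation of $\SO(6)$, $V_{\m_j}$ has highest weight $(9,j,0)$. Its character at $g$ is $p_9(p_j+p_{j-2})-(p_{10}+p_8)p_{j-1}$, where $\sum p_nt^n=(1-t^2)/\det(1-tg)$. The dimensions are $35574$, $36784$, $21175$. On the other even classes of $W(E_6)$ the values are
{\small\[\begin{array}{c|ccccccc}
&2A_1&4A_1&A_2&2A_2&3A_2&A_3{+}A_1&D_4(a_1)\\
\text{size}&270&45&240&480&80&3240&540\\\hline
j=6&18&-18&24&6&231&0&2\\
j=7&-16&-16&19&1&-44&0&0\\
j=9&-25&-25&7&7&385&-1&11\\\hline\hline
&A_4&A_2{+}2A_1&D_4&A_5{+}A_1&E_6(a_2)&E_6(a_1)&E_6\\
\text{size}&5184&2160&1440&1440&720&5760&4320\\\hline
j=6&-1&0&0&0&-9&0&-1\\
j=7&-1&-1&-1&-1&-4&1&0\\
j=9&0&-1&-1&-1&5&1&-1
\end{array}\]}
Thus $\dim V_{\m_j}^W=2,1,2$ for $j=6,7,9$. This settles $j=7$.

For $j=9$, let $u'$ be the sum of the zonal harmonics of the $40$ root lines. They are given by the Jacobi polynomial $P_9^{(2,0)}$, and the value of $u'$ at a root is $55-12-6595/729\ne0$. Since $\theta_u$ is cuspidal, $u\perp u'$. The vector $u'$ is fixed by the antilinear automorphisms of $\Lambda$, and those which preserve $\C^2$ negate $\mathfrak e$. So $u'\perp\mathfrak e$.

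For $j=6$, let $u'$ be the projection to $V_{\m_6}^W$ of the $SU(2)$-fixed vector in $\rho_{\m_6}(\C^2)$. The corresponding spherical function is $(\det R)^3(P(x)-P(y))/(x-y)$, where $x,y$ are the eigenvalues of $R^*R$ and $P(x)=P_7^{(0,3)}(2x-1)$. Its sum over the planes is $77+231/16-121/128\ne0$, so $u'\ne0$. If $\langle u,u'\rangle\ne0$, then $u$, viewed on the orthogonal group of $E_6$, has a non-zero Siegel theta series of degree two. Its standard $L$-function then has a pole at $s=1$ \cite{Ya}. But up to a quadratic twist this function is $L(s,\Pi)L(s,\operatorname{Ad}g_6\otimes\chi_{-3})$, which is entire. So $u'\perp u$. Thus $u'$ is an eigenvector, and its parameter is the only one in $V_{\m_6}^W$ other than $\Sigma_6$. By the doubling formula, $\theta_{u'}$ spans its eigenspace, which is therefore stable under the reflections. Its coefficient at $T$ has a non-zero component of type $0$, so it is invariant. Hence $u'\perp\mathfrak e$.
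\end{proof}

\begin{prop}\label{hermperiod}
For $\m_j=(a,b;a',b')$ put $h_j=(a+1)!\,b!\,(a'+1)!\,b'!$. Then
\[\PP(G_j)=\frac{3^{17}\cdot5}{2^{54}\pi^{28}}\cdot\frac{h_jN_jL_j}{s_j}.\]
\end{prop}
\begin{proof}
We use the Rallis inner product formula in equal rank, whose Siegel--Weil constant is $1/2$ \cite{GQT}, with the local integrals for maximal lattices \cite[\S16]{Sh}. The lattice $\Lambda$ has class number one, so the formula reads
\[\PP(\theta_u)=\frac{|W|}2\cdot\frac{L_j}{L(1,\chi_{-3})\zeta(2)L(3,\chi_{-3})\zeta(4)}\int\|\rho_{\m_j}(X)^*u\|^2e^{-4\pi\operatorname{tr}X^*X}dX,\]
where $\Lambda^2$ has covolume one. The denominator is $\pi^{10}/(3^9\cdot5)$. By the hook formula, the integral is $2^{-8}(4\pi)^{-18}h_j\|u\|^2$. In the same normalization, the $\mathcal Y$-component of the coefficient of $\theta_u$ at $T$ has squared norm $(2/3)^9(90\cdot72)^2\|u\|^2s_j/90$. We divide, and apply Proposition \ref{eigen}.
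\end{proof}

\section{Computation of the critical values}
\begin{prop}\label{values}
Put $\Omega=(4\pi)^{11}\DD/10!$. Then $L_j=3^{-9}\ell_j\pi^2\Omega^2$, where $\ell_6=19200$, $\ell_7=22400$ and $\ell_9=5120$.
\end{prop}
\begin{proof}
For $j=7,9$ we have $L_j=|L(1/2,\Delta\times g_j)|^2$. Let $\vartheta=1+6q+6q^3+\cdots$ be the Eisenstein series of weight one and level $3$. Put $[g_9]=g_9\vartheta$ and $[g_7]=g_7'\vartheta-9g_7\vartheta'$, where $'=q\,d/dq$. The trace of $[g_j]$ to level one is $D_j\Delta$ for some $D_j$, and Rankin's method gives
\[L(1/2,\Delta\times g_j)=L(1,\chi_{-3})D_j\Omega.\]
By the action of the Fricke involution, the trace is $[g_j]-3^{-5-(j+1)/2}\,\bar c\,[\bar g_j]|U_3$, where $c$ is the third coefficient of $g_j$. Hence
\begin{align*}
D_7&=1-3^{-9}(45+3\xi_7)(135+51\xi_7)=20(168-5\xi_7)/729,\\
D_9&=1-3^{-10}(27+9\xi_9)(27+15\xi_9)=8(240-\xi_9)/729.
\end{align*}
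So $|D_j|^2=\ell_j/729$, while $L(1,\chi_{-3})^2=\pi^2/27$.

For $j=6$, $L_j$ is the central value of the triple product of $\Delta$, $g_6$ and $\eta(3\tau)^8$. The projection of $g_6(\tau/3)\eta(\tau)^8$ to level one is $6\sqrt{10}\,\Delta$. For these vectors, the integral of matrix coefficients at $3$ reduces to an average over $\operatorname{PGL}_2(\mathbb F_3)$, and equals $1/2$. Ichino's formula \cite{Ic} gives
\[360\DD^2=2^{-26}\,\Gamma_\C(11)\Gamma_\C(8)\Gamma_\C(4)\Gamma_\C(1)\,L_6^{(3)}\cdot3^{12}\Big(\frac34\Big)^2\cdot\frac{L_3(1,\Pi)}{2\,\zeta_3(2)^2}.\]
Here $\Gamma_\C(s)=2(2\pi)^{-s}\Gamma(s)$, and $L_6^{(3)}$ is $L_6$ without its Euler factor at $3$. The factor $3^{12}(3/4)^2$ comes from expressing the norms of the two rescaled forms by their adjoint $L$-values outside $3$. The omitted Euler factor is $\frac23L_3(1,\Pi)$. Solving for $L_6$ gives the stated value.
\end{proof}

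\begin{thm}\label{period2}
$\PP(G)=2^6\cdot3^6\cdot5\,\pi^{-4}\DD^2$.
\end{thm}
\begin{proof}
We have $h_j/10!^2=1/120$, $1/100$, $1$ for $j=6,7,9$. By Propositions \ref{hermperiod} and \ref{values},
\[\frac{\pi^4\PP(G_j)}{\DD^2}=\frac{3^8\cdot5}{2^{10}}\cdot\frac{h_j}{10!^2}\cdot\frac{N_j\ell_j}{s_j}=95760,\ 40320,\ 28800\]
respectively. By Propositions \ref{lelong} and \ref{coeff},
\[\frac{\pi^4\PP(G)}{\DD^2}=\frac{72\cdot95760+57\cdot40320+21\cdot28800}{42}=233280.\qedhere\]
\end{proof}

\begin{thm}\label{main}
We have
\[L(24,\Sym^4\Delta)=\frac{2^{74}\cdot3}{55\cdot23!}\,\pi^{39}\DD^3,\]
and Conjecture \ref{conj} holds at all five points.
\end{thm}
\begin{proof}
The formula follows by equating Theorems \ref{period1} and \ref{period2}. It is the case $s=24$ of the conjecture, since $288\cdot2^{72}\cdot9!/12!=2^{74}\cdot3/55$. By \cite{IK}, the five identities hold up to one common constant. That constant is therefore $1$.
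\end{proof}

\end{document}
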